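\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,bbm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbbm{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{\overline{f}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[An Averaging Principle for Sequestration]{A Short Proof of the Averaging Principle for the Sequestration of Polymerases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fromion, Robert and Zaherddine proved an averaging principle for a Markovian model of the regulation of transcription by 6S RNAs: when resources are scarce, the fraction of free polymerases converges to the solution of an ODE. We derive this theorem from Dynkin's formula for one explicit test function and from an elementary maximal inequality. The argument involves no occupation measure, no compactness, and no localization away from the singularity of the ODE. It applies at once to their auxiliary model and to the stationary phase of their complete model. The Poisson limit of the fast variables is then obtained as a consequence.
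\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}
When a bacterium stops growing, many of its polymerases have nothing left to transcribe. The cell stores them by binding them to a small RNA, the 6S RNA. See Wassarman~\cite{Wassarman}. In the model of Fromion, Robert and Zaherddine~\cite{FRZ}, there are $N$ polymerases, and about $c_mN$ genes of mRNAs, each of which can hold one of them. The 6S RNAs are produced at a constant rate and can be degraded only while they are unbound. If $c_m<1$ there is an excess of polymerases, and the question is how much of it is sequestered. The central result of~\cite{FRZ} answers this question for large $N$. Our purpose is to give it a short proof.

\subsection{Mathematical Models}
The usual approach to systems with several timescales is that of Kurtz~\cite{Kurtz}: one proves the tightness of the slow variables and of the occupation measures of the fast ones, and one identifies the limits. Here the number of free polymerases makes about $N^2$ jumps per unit of the relevant timescale, so that its tightness is already an issue.

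The proof in~\cite{FRZ} stops the process when the fraction of free polymerases falls below a threshold. It dominates the fast variables by $M/M/\infty$ queues, and uses estimates of the hitting times of these queues. It then proves the tightness of occupation measures which include the slow variable, and identifies their limits as mixtures of Poisson distributions. The ODE follows by uniform integrability on a short time interval, and the argument is iterated. Such enlarged occupation measures are also the method of the sequel~\cite{FRZ2}, devoted to several types of particles. We are not aware of any other proof.

\subsection{The Main Results}
Let $F_N(t)$ and $S_N(t)$ be the numbers of free and of sequestered polymerases at time $t$, and $Z_N(t)$ the number of free 6S RNAs. The rates appearing below are defined in Section~\ref{SecMod}.
\begin{enumerate}
\item[1)] \emph{Law of Large Numbers.} The process $(F_N(Nt)/N)$ converges to the solution of
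\begin{equation}\label{ODE}
\frac{\diff\fb}{\diff t}(t)=-\delta_6(\rho_6+\rho_1)+\delta_6\rho_1\frac{1-c_m}{\fb(t)},
\qquad \rho_1=\frac{\eta}{\lambda},\quad \rho_6=\frac{\beta_6}{\delta_6}.
\end{equation}
See Theorem~\ref{TheoLLN}. It contains the main theorem of~\cite{FRZ}, Theorem~15.
\item[2)] \emph{Stationary Phase.} The process $(S_N(Nt)/N)$ converges to $(1-c_m-\fb(t))$, and the fast variables are asymptotically Poisson in time average. See Corollary~\ref{CorS} and Theorem~\ref{TheoOcc}. With 1), they contain Corollary~16 and Theorem~22 of~\cite{FRZ}.
\end{enumerate}
The initial fraction of free polymerases may be $0$, where the ODE is singular. No result of~\cite{FRZ} is used. The exponential phase, a separate regime studied in that paper, is not discussed here.

\subsection*{The Method}
Let $H$ be the number of polymerases, minus the number of genes of mRNAs, minus the total number of 6S RNAs, bound or not. The generator $L$ of the process satisfies
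\[
LH=\delta_6Z-\beta_6\quad\text{and}\quad LS=\lambda FZ-\eta S.
\]
The troublesome term is the fast variable $Z$. We do not average it, we cancel it. A maximal inequality shows that $F$ is always close to the positive part $H^+$. The drift of $(H^+)^2/2$ is therefore close to $\delta_6FZ-\beta_6H^+$, and subtracting $\delta_6S/\lambda$ removes the product $FZ$. What remains is essentially a decreasing function of $H$, and monotonicity gives the convergence.

Several ingredients are classical. The total number of 6S RNAs is already used in~\cite[Section~4.3]{FRZ}; working with such totals is the idea of the total quasi-steady state approximation~\cite{BBS,GK}. The term $\delta_6S/\lambda$ is a corrector, in the sense of Papanicolaou, Stroock and Varadhan~\cite{PSV}. For Markov chains, see Luczak and Norris~\cite{LN} and Kang, Kurtz and Popovic~\cite{KKP}. A bound of order $\sqrt{N}$ produced by a quadratic death rate, as in our Lemma~\ref{LemF}, appears in~\cite[Section~3.2]{FRZ2} for another regime. Section~\ref{SecStat} uses Barbour's form of Stein's equation~\cite{Barbour}. Our contribution is the test function~\eqref{Phi}, together with the use of $H^+$, which makes all estimates valid without localization.

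\subsection{Outline of the Paper}
The model is recalled in Section~\ref{SecMod}. Section~\ref{SecSuper} contains the entire proof of the law of large numbers. Its consequences for the other variables are derived in Section~\ref{SecStat}.

\section{Stochastic Model}\label{SecMod}
\subsection{The Markov Process and its $Q$-Matrix}
There are $N$ polymerases, $C_m^N$ genes of mRNAs and $J\ge0$ genes of rRNAs. A state is described by the following non-negative integers:
\begin{itemize}
\item $F$ free polymerases, $S$ sequestered polymerases and $Z$ free 6S RNAs;
\item $M$ polymerases transcribing an mRNA, which leaves $G=C_m^N-M$ vacant genes of mRNAs;
\item for the $j$th gene of rRNA, $U_j\in\{0,1\}$ polymerases on its promoter and $R_j\le C_{r,j}^N$ in elongation. We put $B=\sum_j(U_j+R_j)$.
\end{itemize}
They satisfy $F+S+M+B=N$, and all $U_j$ are equal to $1$ when $F>0$. The transitions are listed below. All rate constants are positive.
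\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
Event & Rate & Effect\\ \hline
initiation of an mRNA & $\alpha_mFG$ & $F-1$, $G-1$\\
completion of an mRNA & $\beta_mM$ & $G+1$, release\\
sequestration & $\lambda FZ$ & $F-1$, $Z-1$, $S+1$\\
de-sequestration & $\eta S$ & $Z+1$, $S-1$, release\\
creation of a 6S RNA & $\beta_6$ & $Z+1$\\
degradation of a 6S RNA & $\delta_6Z$ & $Z-1$\\
initiation of an rRNA & $\alpha_{r,j}\ind{U_j=1,\,R_j<C_{r,j}^N}$ & $R_j+1$, refill\\
completion of an rRNA & $\beta_{r,j}\ind{R_j>0}$ & $R_j-1$, release
\end{tabular}
\end{center}
The last column follows the modeling assumptions of~\cite[Section~2.1]{FRZ}. A \emph{release} sends a polymerase to an empty promoter of rRNA, chosen at random, if there is one, and otherwise increases $F$ by $1$. A \emph{refill} decreases $F$ by $1$ if $F>0$, and otherwise sets $U_j$ to $0$.

The Markov process is denoted by $(X_N(t))$. If $V$ is a function of the state, we write $V_N(t)=V(X_N(t))$. The \emph{auxiliary model} of~\cite{FRZ} is the case $J=0$, for which $B=0$.

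\subsection{Scaling Assumptions}
Throughout the paper we assume that
\begin{equation}\label{Param}
\lim_{N\to+\infty}\frac{C_m^N}{N}=c_m<1\quad\text{and}\quad \alpha_{r,j}<\beta_{r,j},\quad 1\le j\le J.
\end{equation}
The second condition, void for $J=0$, defines the stationary phase. The initial states are deterministic, with
\begin{equation}\label{Init}
\lim_{N\to+\infty}\frac{F_N(0)}{N}=\fb_0\in[0,1-c_m],\qquad
\lim_{N\to+\infty}\frac{G_N(0)+Z_N(0)+B_N(0)}{N}=0.
\end{equation}
In~\cite[Theorem~15]{FRZ}, $J=0$, $\fb_0\in(0,1-c_m)$, and $G_N(0)$, $Z_N(0)$ are fixed. In~\cite[Theorem~22]{FRZ}, $B_N(0)$ is fixed and $(F_N(0)+S_N(0))/N\to1-c_m$, so that $G_N(0)=o(N)$. That statement leaves $Z_N(0)$ and the timescale implicit; we allow any $Z_N(0)=o(N)$ and use the timescale $t\mapsto Nt$ given in the introduction of~\cite{FRZ}.

The equilibrium of~\eqref{ODE} is $\fb_\infty=\rho_1(1-c_m)/(\rho_1+\rho_6)$. Separation of variables shows that there is a unique continuous $\fb$ with $\fb(0)=\fb_0$ which is positive and solves~\eqref{ODE} for $t>0$. It is monotone and converges to $\fb_\infty$. Multiplying~\eqref{ODE} by $\fb(t)$ and integrating, we get
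\begin{equation}\label{IntEq}
\frac{\fb(t)^2}{2}=\frac{\fb_0^2}{2}+\int_0^tb(\fb(s))\diff s,
\quad\text{with}\quad b(x)=\delta_6\rho_1(1-c_m-x)-\beta_6x^+.
\end{equation}
The function $b$ is decreasing on $\R$.

\subsection*{Notations}
We fix $T>0$. A sequence of processes $(y_N(t))$ is \emph{negligible} if $\sup_{t\le T}|y_N(t)|$ converges to $0$ in probability. We put $\mu=\min(\alpha_m,\lambda)$, and $K$ denotes constants independent of $N$.

If $(q(x,y))$ are the transition rates, let
\[
LV(x)=\sum_yq(x,y)(V(y)-V(x)),\qquad \Gamma V(x)=\sum_yq(x,y)(V(y)-V(x))^2.
\]
For fixed $N$ the only unbounded coordinate is $Z$, and $Z_N(t)$ is at most $N+Z_N(0)$ plus the Poisson number of creations before time $t$. Hence Dynkin's formula holds for any $V$ with polynomial growth in $Z$. See for example~\cite{DN}. On our timescale it reads
\begin{equation}\label{Dynkin}
V_N(Nt)=V_N(0)+N\int_0^t(LV)_N(Ns)\diff s+W_V(t),
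\end{equation}
where $(W_V(t))$ is a martingale starting from $0$. By Doob's Inequality,
\begin{equation}\label{Doob}
\E\Big(\sup_{t\le T}W_V(t)^2\Big)\le4N\,\E\int_0^T(\Gamma V)_N(Ns)\diff s.
\end{equation}

\section{Super-critical Case}\label{SecSuper}
Define
\[
H=N-C_m^N-S-Z,\qquad Y=G+Z,\qquad D=\min(F,Y).
\]
The variable $H$ decreases by $1$ at a creation, increases by $1$ at a degradation, and is unchanged by all other transitions. The conservation of polymerases can be written $F-Y=H-B$. Consequently $F=(H-B)^++D$ and $Y=(H-B)^-+D$, so that
\begin{equation}\label{Alg}
|F-H^+|\le D+B\quad\text{and}\quad Y\le H^-+D+B.
\end{equation}
We put $h_N(t)=H_N(Nt)/N$. By~\eqref{Init}, $h_N(0)$ converges to $\fb_0$.

\subsection{Technical Lemmas}
\begin{lemma}\label{LemMax}
Let $V$ be a bounded $\N$-valued function of the state which changes by at most $1$ at each transition, and let $r>0$, $\theta>1$, $k\ge0$. Assume that $V$ increases at rate at most $r$ in every state, and decreases at rate at least $\theta r$ in every state where $V>k$. Then, for $a,t>0$,
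\[
\P\Big(\sup_{s\le t}V_N(s)\ge\max(V_N(0),k)+a\Big)\le(1+\theta rt)\,\theta^{-a}.
\]
\end{lemma}
\begin{proof}
If $d$ is the rate at which $V$ decreases, then $L\theta^V\le\theta^V(\theta-1)(r-d/\theta)$. This is non-positive if $V>k$, and at most $r\theta^{k+1}$ otherwise. Dynkin's formula, stopped when $V$ first reaches $[\ell,+\infty)$, gives
\[
\theta^\ell\,\P\Big(\sup_{s\le t}V_N(s)\ge\ell\Big)\le\theta^{V_N(0)}+r\theta^{k+1}t.
\]
Take $\ell=\max(V_N(0),k)+a$.
\end{proof}

Since binding is fast, $F$ and $Y$ cannot be large at the same time.

\begin{lemma}\label{LemF}
With probability tending to $1$,
\[
\sup_{t\le NT}\big(D_N(t)+B_N(t)\big)\le D_N(0)+B_N(0)+K\sqrt{N}.
\]
In particular $((D_N+B_N)(Nt)/N)$ and $(F_N(Nt)/N-h_N(t)^+)$ are negligible.
\end{lemma}
\begin{proof}
The variable $D$ can increase only at a release or at a creation, hence at rate at most $r_0N$, with $r_0=\beta_m+\eta+\beta_6+\sum_j\beta_{r,j}$. The initiation of an mRNA and a sequestration both decrease $F$ and $Y$ by $1$. So $D$ decreases at rate at least
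\[
F(\alpha_mG+\lambda Z)\ge\mu FY\ge\mu D^2.
\]
Lemma~\ref{LemMax} thus applies to $D$ with $r=r_0N$, $\theta=2$ and $k=\sqrt{2r_0N/\mu}$. It also applies to each $R_j$, with $r=\alpha_{r,j}$, $\theta=\beta_{r,j}/\alpha_{r,j}$ and $k=0$. Take $t=NT$ and $a=\sqrt{N}$, and use $B\le J+\sum_jR_j$. The last assertion follows from~\eqref{Init} and~\eqref{Alg}.
\end{proof}

The second estimate says that no more 6S RNAs can be degraded than were present initially or have been created.

\begin{lemma}\label{LemZ}
One has $\displaystyle\E\int_0^TZ_N(Ns)\diff s\le K$.
\end{lemma}
\begin{proof}
Since $L(S+Z)=\beta_6-\delta_6Z$ and $S+Z\ge0$, taking expectations in~\eqref{Dynkin} gives
\[
\delta_6\,\E\int_0^TZ_N(Ns)\diff s\le\frac{S_N(0)+Z_N(0)}{N}+\beta_6T.\qedhere
\]
\end{proof}

\subsection{Averaging Principle}
We first show that $h_N$ nearly solves~\eqref{IntEq}.

\begin{proposition}\label{PropInt}
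The following sequence of processes is negligible:
\[
e_N(t)=\frac{(h_N(t)^+)^2}{2}-\frac{\fb_0^2}{2}-\int_0^tb(h_N(s))\diff s.
\]
\end{proposition}
\begin{proof}
We apply~\eqref{Dynkin} to
\begin{equation}\label{Phi}
\Phi=\frac{H^+(H^+-1)}{2}-\frac{\delta_6}{\lambda}S
\end{equation}
and divide by $N^2$. Since $H^+\le N$ and $S\le N$, the quantity $\Phi_N(Nt)/N^2$ is within $K/N$ of $(h_N(t)^+)^2/2$. It remains to examine the drift and the martingale.

The first term of $\Phi$ increases by $H^+$ at a degradation and decreases by $(H-1)^+$ at a creation. Using $S=N-C_m^N-H-Z$ in the second line, we obtain
\begin{align*}
L\Phi&=\delta_6ZH^+-\beta_6(H-1)^+-\delta_6FZ+\delta_6\rho_1S\\
&=\delta_6\rho_1(N-C_m^N-H)-\beta_6(H-1)^+-\delta_6Z\,(F-H^++\rho_1).
\end{align*}
Therefore
\[
\left|\frac{L\Phi}{N}-b\Big(\frac HN\Big)\right|\le\delta_6\rho_1\left|\frac{C_m^N}{N}-c_m\right|+\frac{\beta_6}{N}+\delta_6Z\,\frac{|F-H^+|+\rho_1}{N}.
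\]
Evaluate the right-hand side at time $Ns$ and integrate over $s\in[0,T]$. The result converges to $0$ in probability, because the last fraction is negligible by Lemma~\ref{LemF} and the integral of $Z$ is bounded in mean by Lemma~\ref{LemZ}.

Finally,
\[
\Gamma\Phi\le N^2(\delta_6Z+\beta_6)+(\delta_6/\lambda)^2(\lambda FZ+\eta S)\le KN^2(1+Z).
\]
By~\eqref{Doob} and Lemma~\ref{LemZ}, $\E\big(\sup_{t\le T}(W_\Phi(t)/N^2)^2\big)\le K/N$.
\end{proof}

\begin{theorem}[Law of Large Numbers]\label{TheoLLN}
Under Conditions~\eqref{Param} and~\eqref{Init}, for any $T>0$,
\[
\lim_{N\to+\infty}\ \sup_{t\le T}\left|\frac{F_N(Nt)}{N}-\fb(t)\right|=0\quad\text{in probability},
\]
where $\fb$ is the solution of~\eqref{ODE} starting from $\fb_0$. In particular $(F_N(Nt)/N)$ converges in distribution to $(\fb(t))$.
\end{theorem}
\begin{proof}
Let $\eps_N=\sup_{t\le T}|e_N(t)|$. By~\eqref{IntEq},
\[
\frac{(h_N(t)^+)^2-\fb(t)^2}{2}=e_N(t)+I(t),\quad\text{with}\quad I(t)=\int_0^t\big(b(h_N(s))-b(\fb(s))\big)\diff s.
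\]
At a time $t\le T$ where $I(t)>\eps_N$, the left-hand side is positive. Then $h_N(t)>\fb(t)$ and, $b$ being decreasing, the integrand of $I$ is negative. Likewise, where $I(t)<-\eps_N$ we have $h_N(t)<\fb(t)$, and the integrand is positive. As $I$ is continuous and $I(0)=0$, it cannot leave $[-\eps_N,\eps_N]$. Hence, for $t\le T$,
\begin{equation}\label{Comp}
\big|h_N(t)^+-\fb(t)\big|^2\le\big|(h_N(t)^+)^2-\fb(t)^2\big|\le4\eps_N.
\end{equation}
We conclude with Proposition~\ref{PropInt} and Lemma~\ref{LemF}.
\end{proof}

The proof also gives a rate. Assume that $\fb_0>0$ and that the quantities in the limits~\eqref{Param} and~\eqref{Init} converge at speed $O(1/\sqrt N)$. The bounds above show that $\sqrt{N}\eps_N$ is bounded in probability, and the second inequality of~\eqref{Comp} yields $|h_N^+-\fb|\le4\eps_N/\min(\fb_0,\fb_\infty)$. The error in Theorem~\ref{TheoLLN} is then $O(1/\sqrt{N})$ in probability.

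\section{Stationary Phase}\label{SecStat}
We now describe the remaining variables, still for any $J\ge0$.

\begin{corollary}[Sequestered Polymerases]\label{CorS}
Under Conditions~\eqref{Param} and~\eqref{Init}, the processes
\[
\Big(\frac{Y_N(Nt)}{N}\Big),\qquad\Big(\frac{M_N(Nt)}{N}-c_m\Big),\qquad\Big(\frac{S_N(Nt)}{N}-(1-c_m-\fb(t))\Big)
\]
are negligible.
\end{corollary}
\begin{proof}
Let $u\in(0,T)$. Since $\fb$ is positive on $[u,T]$, Relation~\eqref{Comp} shows that $h_N^-=0$ on this interval with probability tending to $1$. On $[0,u]$, $h_N$ is at least $h_N(0)$ minus $1/N$ times the number of creations before time $Nu$. This lower bound converges in probability to $\fb_0-\beta_6u\ge-\beta_6u$. As $u$ is arbitrary, $h_N^-$ is negligible. So is $(Y_N(Nt)/N)$, by~\eqref{Alg} and Lemma~\ref{LemF}. The other assertions follow from $M=C_m^N-G$, $S=N-F-M-B$ and Theorem~\ref{TheoLLN}.
\end{proof}

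\subsection*{Fast Variables}
For $x\in(0,1-c_m]$, let $\Omega_x$ be the generator on $\N^2$ of two independent $M/M/\infty$ queues, with arrival rates $\beta_mc_m$ and $\eta(1-c_m-x)$, and service rates $\alpha_mx$ and $\lambda x$. Its invariant distribution is
\[
\pi_x=\text{Poisson}\Big(\frac{\beta_mc_m}{\alpha_mx}\Big)\otimes\text{Poisson}\Big(\rho_1\frac{1-c_m-x}{x}\Big).
\]
We put $\xi_N(s)=(G_N(Ns),Z_N(Ns))$.

\begin{theorem}[Occupation Measures]\label{TheoOcc}
Under Conditions~\eqref{Param} and~\eqref{Init}, if $g$ is bounded and continuous on $[0,T]\times[0,1]\times\N^2$, then, in probability,
\[
\lim_{N\to+\infty}\int_0^Tg\Big(s,\frac{F_N(Ns)}{N},\xi_N(s)\Big)\diff s=\int_0^T\sum_{k\in\N^2}g(s,\fb(s),k)\,\pi_{\fb(s)}(k)\diff s.
\]
\end{theorem}
\begin{proof}
It is enough to prove that, for $k\in\N^2$ and $0<u<v\le T$, in probability,
\begin{equation}\label{Point}
\lim_{N\to+\infty}\int_u^v\ind{\xi_N(s)=k}\diff s=\int_u^v\pi_{\fb(s)}(k)\diff s.
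\end{equation}
Indeed, Theorem~\ref{TheoLLN} and an approximation of $s\mapsto g(s,\fb(s),k)$ by step functions then give the result when $g$ vanishes for $k$ outside a finite set $A$. In particular the time spent by $\xi_N$ outside $A$ converges to $\int_0^T\pi_{\fb(s)}(A^c)\diff s$. This is arbitrarily small for large $A$, which gives the general case.

Fix $k$, $u$ and $v$, and let $a=\min_{[u,v]}\fb>0$. From $LG=\beta_mM-\alpha_mFG$ we get, as in Lemma~\ref{LemZ},
\begin{equation}\label{FG}
\E\int_0^T\frac{F_N(Ns)}{N}\,G_N(Ns)\diff s\le K.
\end{equation}
With Lemma~\ref{LemZ} and Theorem~\ref{TheoLLN}, this shows that $\int_u^v(1+Y_N(Ns))\diff s$ is bounded in probability.

For $x\in[a,1-c_m]$, let $P^x_t$ be the transition function of $\Omega_x$. Run the queues from two initial states $p$ and $p'$, with the same arrivals and the same service times for their common customers. They agree as soon as the $\|p-p'\|_1$ other customers have left, so that
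\[
|P_t^x(p,k)-P_t^x(p',k)|\le\|p-p'\|_1\,e^{-\mu at}.
\]
Averaging over $p'$ with respect to $\pi_x$ shows that
\[
\psi_x(p)=\int_0^{+\infty}\big(\pi_x(k)-P^x_t(p,k)\big)\diff t
\]
is well defined. This function is Lipschitz with constant $1/(\mu a)$, and the backward equation gives $\Omega_x\psi_x(p)=\ind{p=k}-\pi_x(k)$.

Let $[t,t']\subset[u,v]$, $x=\fb(t)$, and $\Psi=\psi_x(G,Z)$. The pair $(G,Z)$ makes the same four jumps as the queues. Divided by $N$, their rates are
\[
\beta_m\frac MN,\qquad\frac{\eta S+\beta_6}{N},\qquad\alpha_m\frac FNG,\qquad\frac{\lambda F+\delta_6}{N}Z.
\]
We compare them with the rates of $\Omega_x$. By Theorem~\ref{TheoLLN} and Corollary~\ref{CorS}, there are random variables $\gamma_N$ converging to $0$ in probability such that, for $s\in[t,t']$,
\[
\left|\frac{(L\Psi)_N(Ns)}{N}-\Omega_x\psi_x(\xi_N(s))\right|\le K\big(\omega(t'-t)+\gamma_N\big)\big(1+Y_N(Ns)\big).
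\]
Here $\omega$ is the modulus of continuity of $\fb$ on $[0,T]$, and $K$ does not depend on $t,t'$.

Now apply~\eqref{Dynkin} to $\Psi$ between $t$ and $t'$, and divide by $N^2$. The boundary term is at most $K(Y_N(Nt)+Y_N(Nt'))/N^2$ in absolute value. The martingale term is negligible by~\eqref{Doob}, \eqref{FG} and Lemma~\ref{LemZ}, since $\Gamma\Psi\le K(N+FG+NZ)$. Thus $\int_t^{t'}(L\Psi)_N(Ns)\diff s/N$ converges to $0$ in probability, and
\[
\left|\int_t^{t'}\big(\ind{\xi_N(s)=k}-\pi_{\fb(t)}(k)\big)\diff s\right|\le K\omega(t'-t)\int_t^{t'}\big(1+Y_N(Ns)\big)\diff s+o(1),
\]
where $o(1)$ converges to $0$ in probability. Sum over the intervals of a partition of $[u,v]$, let $N$ go to infinity, and then let the mesh go to $0$. Since $s\mapsto\pi_{\fb(s)}(k)$ is continuous on $[u,v]$, this proves~\eqref{Point}.
\end{proof}

Letting $t$ go to infinity in these limits, we recover the equilibrium found in~\cite{FRZ}. A fraction $\rho_1(1-c_m)/(\rho_1+\rho_6)$ of the polymerases is free, a fraction $\rho_6(1-c_m)/(\rho_1+\rho_6)$ is sequestered, and the number of free 6S RNAs is Poisson with mean $\rho_6$.

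\end{document}
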